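# Hypergraphs of small spectral radius: an exact classification up to $(r-1)!\sqrt[r]{2+\sqrt5}$, and all limit points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Man gave necessary structural conditions for a connected $r$-uniform hypergraph to have spectral radius at most $(r-1)!\sqrt[r]{2+\sqrt5}$. We give necessary and sufficient conditions, and we extend their structure theorem sharply to every larger threshold. For each $r\ge3$ we also determine all limit points of the spectral radii. The interval of limit points begins earlier than for graphs: $2+\sqrt5$ is replaced by $\psi^5=4.0795\ldots$, where $\psi^3=\psi+1$.

## 1. Introduction

Fix $r\ge3$. Hypergraphs are finite, connected and $r$-uniform. As in [10], put
$$\rho(H)=r!\max_{x\ge0,\ x\ne0}\frac{\sum_{e}\prod_{v\in e}x_v}{\sum_v x_v^r},\qquad\text{and let}\qquad \lambda(H)=\Big(\frac{\rho(H)}{(r-1)!}\Big)^r .$$
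Let $\varphi=(1+\sqrt5)/2$, let $\psi=1.3247\ldots$ be the real root of $x^3=x+1$, and put $\Lambda(q)=2+q+q^{-1}$. Then $\Lambda(1)=4$, $\Lambda(\psi)=\psi^5$ and $\Lambda(\varphi)=2+\sqrt5$.

### Previous results

For graphs, $\lambda=\rho^2$. The graphs with $\lambda\le2+\sqrt5$ were classified by Cvetković, Doob and Gutman [3] and by Brouwer and Neumaier [1]. Woo and Neumaier [13] found the structure of those with $\lambda\le9/2$. Hoffman [4] found the limit points below $2+\sqrt5$, and Shearer [11] proved that every number at least $2+\sqrt5$ is a limit point. Jiang and Polyanskii [5] determined when a bound on $\lambda$ is equivalent to forbidding finitely many subgraphs. See [12] for a survey.

For hypergraphs, Lu and Man [9] classified the case $\lambda\le4$ and showed that $4$ is the smallest limit point. Cha, Liu and Shan [2] recently extended this to the $A_\alpha$-tensor.

Beyond $4$, the best result I know is that of Lu and Man [10]. They showed that, apart from explicit exceptions, a hypergraph with $\lambda\le2+\sqrt5$ is an open or closed quipu, and they constructed examples whose branchings are sufficiently far apart. As they point out, this is a coarse description and does not decide which quipus occur.

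### Terminology

The *skeleton* of $H$ is its vertex–edge incidence graph with the vertices of $H$ of degree one deleted. For fixed $r$ it determines $H$. Its points are *V-nodes* (vertices of $H$) and *E-nodes* (edges of $H$), and its edges are *links*. A *branch node* has degree at least $3$. If there is none, $H$ is a loose path or a loose cycle; cycles of length two are allowed.

Leave a branch node along a link and continue through nodes of degree two.

- If the walk ends at a node of degree one, it is a *leg*. Its length is the number of its E-nodes after the start.
- If it ends at a branch node, possibly the initial one, it is a *string*. Its length is the number of its interior E-nodes.

A string can have length $0$ unless it joins two V-nodes or joins a node to itself.

A branch node with $k$ string ends and legs of lengths $m_1,\dots,m_j$ has *type* $V_k(m_1,\dots,m_j)$ or $E_k(m_1,\dots,m_j)$. E-types with $k+j>r$ do not exist and are to be omitted from all lists. If $k=0$, then $H$ is a *spider*, written $V(\dots)$ or $E(\dots)$. A node with $k=1$ is a *cap*, and a node of type $E_2(m)$ is a *knot*.

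A *quipu* has branch nodes $N_1,\dots,N_s$, with a string of length $\ell_i$ from $N_i$ to $N_{i+1}$. In an *open* quipu, $s\ge2$, the nodes $N_1,N_s$ are caps, and the others are knots. In a *closed* quipu, $s\ge1$, all $N_i$ are knots, and $N_{s+1}=N_1$.

### Results

Consider the following types, where $m,n\ge1$.

| type | weight $p$ | height $h$ |
|---|---|---|
| $E_2(m)$ | $\varphi(\varphi^m-1)$ | $m$ |
| $V_1(1,n)$ | $\varphi^{n+1}-2$ | $n$ |
| $E_1(m,n)$, $m\le n$ | $\varphi\dfrac{(\varphi^m-1)(\varphi^n-1)-\varphi^{-3}}{\varphi^m+\varphi^n-1}$ | $m$ |
| $E_1(1,1,1)$ | $5/3$ | $1$ |
| $E_1(1,1,2)$ | $2\varphi+3$ | $3$ |
| $E_1(1,1,3)$ | $28\varphi+19$ | $8$ |

*Table 1.*

Put $\kappa=(\varphi^m-2\varphi^{-2})/(\varphi^m-1)^2$ for the knot $E_2(m)$, and $\kappa=0$ for a cap. Write $p_i,h_i,\kappa_i$ for the values at $N_i$. With $q=\varphi$, define
$$w_i=q^{-\ell_i}p_ip_{i+1},\qquad g_i(y)=w_i\frac{1+\kappa_iy}{1-y},\qquad Y_1=0,\quad Y_{i+1}=g_i(Y_i).\tag{1}$$
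An open quipu *passes the test* if $Y_2,\dots,Y_{s-1}<1$ and $Y_s\le1$.

For a closed quipu put
$$M_i=\begin{pmatrix}w_i\kappa_i&w_i\\-1&1\end{pmatrix},\qquad M_s\cdots M_1=\begin{pmatrix}A&B\\-C&D\end{pmatrix}.$$
It *passes the test* if $Y_2,\dots,Y_s<1$, $|A|<D$ and $(D-A)^2\ge4BC$.

**Theorem A.** *We have $\lambda(H)\le2+\sqrt5$ if and only if $H$ is one of the following.*

1. *A loose path or loose cycle.*
2. *One of the spiders $V(1,m,n)$, $V(2,2,n)$, $V(2,3,3)$, $V(1,1,1,1)$, $E(l,m,n)$, $E(1,1,m,n)$ with $m\le3$, $E(1,1,4,4)$, $E(1,1,4,5)$, $E(1,2,2,2)$, $E(1,2,2,3)$, $E(1,1,1,1,1)$.*
3. *An open or closed quipu whose branch nodes are in Table 1 and which passes the test.*

The spiders and the quipu shape are known from [1,3,10]; we reprove these parts. What is new is the exact determination of the quipus. Part 3 of the next corollary explains why the answer takes the form of a recursion.

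**Corollary B.** *Let $H$ be a quipu with branch nodes in Table 1.*

1. *If $\ell_i\ge h_i+h_{i+1}+5$ for every string, then $\lambda(H)\le2+\sqrt5$.*
2. *If $\lambda(H)\le2+\sqrt5$, then $\ell_i\ge h_i+h_{i+1}-1$ for every string between knots. The constants $5$ and $-1$ are both best possible.*
3. *No finite automaton reading $\ell_1\ell_2\cdots\ell_{s-1}$ decides whether $\lambda(H)\le2+\sqrt5$, even for open quipus with caps $V_1(1,1)$, knots $E_2(1)$ and all $\ell_i\in\{3,4,5,6\}$.*

For $q\ge1$ put
$$a=\frac1{1+q},\quad b=\frac q{1+q},\quad \alpha=ab=\frac1{\Lambda(q)},\quad f(x)=\frac{\alpha}{1-x},\quad x_m=f^m(0).$$
Call a type with $k\ge1$ *$q$-admissible* if
$$ka+\sum_i x_{m_i}<1\quad\text{(V-type)},\qquad b^k\prod_i(1-x_{m_i})>\alpha\quad\text{(E-type)}.$$

**Theorem C.** *Let $q>\psi$. If $\lambda(H)\le\Lambda(q)$ and $H$ is not a spider, then all its branch nodes are $q$-admissible. Conversely, for every finite set of $q$-admissible types there is an $L$ such that $\lambda(H)\le\Lambda(q)$ whenever all branch nodes have these types and all strings have length at least $L$.*

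*For $q=\varphi$ the admissible types are those of Table 1. For $q=2$, that is, $\lambda\le9/2$, they are*
$$V_1(m,n),\ V_2(m),\ E_3(\,),\ E_3(1),\ E_2(m),\ E_2(1,n),\ E_2(2,2),$$
$$E_1(m,n),\ E_1(1,m,n),\ E_1(2,2,n),\ E_1(2,3,3),\ E_1(1,1,1,1),\ E_1(1,1,1,2).$$

The case $q=2$ is a hypergraph version of the Woo–Neumaier theorem. The type $E_3(\,)$ is admissible for every $q>\varphi$. Thus every connected cubic graph occurs as the pattern of strings as soon as the threshold exceeds $2+\sqrt5$.

**Theorem D.** *We have $\lambda(H)\le\psi^5$ if and only if $H$ is one of the following.*

1. *A loose path or loose cycle.*
2. *One of the spiders $V(1,1,n)$, $V(1,2,n)$, $V(1,3,3)$, $V(1,3,4)$, $V(2,2,2)$, $V(1,1,1,1)$, $E(1,m,n)$, $E(2,2,n)$, $E(2,3,n)$, $E(2,4,n)$ with $n\le6$, $E(3,3,3)$, $E(3,3,4)$, $E(1,1,1,n)$, $E(1,1,2,2)$, $E(1,1,2,3)$, $E(1,1,1,1,1)$.*
3. *Two caps from $V_1(1,1)$, $E_1(1,n)$, $E_1(2,2)$, joined by a string of length $\ell$ with $\psi^\ell\ge pp'$. Here the weights of these three types are $\psi^{-1}$, $\psi^{n+1}-\psi^2$, $\psi+2$.*
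4. *A cap $E_1(1,1)$ joined by any string to $V_1(1,2)$, $E_1(2,3)$ or $E_1(1,1,1)$.*
5. *An open quipu with nodes $E_1(1,1),E_2(1),E_1(1,1)$ and any two strings.*

For $n\ge3$ let $q_n$ be the unique root greater than $1$ of $q^n(1+q-q^3)=1$. Let $\chi>1$ satisfy $\chi^4=\chi+1$.

**Theorem E.** *For every $r\ge3$, the set of limit points of the values $\lambda(H)$ is*
$$\mathcal L=\{4,\ \Lambda(\chi)\}\cup\{\Lambda(q_n):n\ge3\}\cup[\psi^5,\infty).$$
*The class $\{H:\lambda(H)\le t\}$ is defined by finitely many forbidden connected subhypergraphs if and only if $t\notin\mathcal L\setminus\{4\}$.*

The first limit points are approximately $4,\ 4.0136,\ 4.0315,\ 4.0399,\ 4.0452$.

## 2. Loads

We use two known facts. First, a proper subhypergraph of a connected hypergraph has strictly smaller $\lambda$ (see [10, Lemma 1]). Second, by [9, Lemmas 3 and 4], $\lambda(H)\le1/\alpha$ if and only if there are numbers $\beta(v,e)>0$, for $v\in e$, with
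$$\sum_{e\ni v}\beta(v,e)\le1\ \text{ for all }v,\qquad \prod_{v\in e}\beta(v,e)\ge\alpha\ \text{ for all }e.$$

For $0<\alpha\le1$, an *$\alpha$-loading* assigns a *load* in $(0,1)$ to each end of each link, subject to three conditions:

- **(L)** the two loads on a link have sum at least $1$;
- **(V)** the loads at a V-node have sum at most $1$;
- **(E)** the loads $x$ at an E-node satisfy $\prod(1-x)\ge\alpha$.

The loading is *tight* if equality always holds in (L).

Given $\beta$, the loads $\beta(v,e)$ at $v$ and $1-\beta(v,e)$ at $e$ form a tight loading. Given a loading, let $\beta(v,e)$ be the load at $v$, or $1$ if $v$ has degree one. Hence
$$\lambda(H)\le1/\alpha\iff\text{an $\alpha$-loading exists}\iff\text{a tight $\alpha$-loading exists}.$$
This also holds for graphs. In particular, $\lambda$ depends only on the skeleton and not on $r$.

Now let $\alpha=1/\Lambda(q)$. The map $f$ is increasing on $[0,1)$ and fixes $a$ and $b$. We have $x_1=\alpha$ and $x_m\uparrow a$. For $q>1$ we use the increasing coordinate
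$$u(x)=\frac{x-a}{b-x}\qquad(x<b).$$
A similar parameter is used for graphs in [6,7]. Direct substitution gives
$$u(f(x))=\frac{u(x)}q,\qquad u(1-x)=\frac1{u(x)}\ \ (a<x<b),\qquad 1-x=\frac{b+a\,u(x)}{1+u(x)}.\tag{2}$$
Thus $f^\ell(x)\to a$ for $0\le x<b$. Since $u(0)=-1/q$,
$$x_m=a\,\frac{1-q^{-m}}{1-q^{-m-1}},\qquad c_m:=\frac1{1-x_m}=\frac{1-q^{-m-1}}{b(1-q^{-m-2})}.\tag{3}$$

**Legs and strings.** Suppose a node of degree two has load $x$ on one link. The least possible load at the far end of its other link is $x$ for a V-node and $f(x)$ for an E-node. For an E-node of degree one, the least possible load at the far end of its link is $\alpha$.

Consequently a leg of length $m$ puts a load of at least $x_m$ on its branch node, and $x_m$ is attainable. Likewise, end loads $x\ge a$ and $x'$ on a string of length $\ell$ extend over the string if and only if $x'\ge f^\ell(1-x)$. For $x,x'\in(a,b)$, by (2), this says
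$$u(x)u(x')\ge q^{-\ell}.\tag{4}$$

**Caps.** The *output* of a cap $K$ is $X_K=\sum x_{m_i}$ for a V-type and $X_K=\alpha\prod c_{m_i}$ for an E-type. It strictly increases when a leg is added or lengthened. With least leg loads, the condition at $K$ says that its string load is at most $1-X_K$.

Let $K+n$ be the spider obtained by replacing the string of $K$ by a leg of length $n$. Let $[K,\ell,K']$ consist of two caps joined by a string of length $\ell$. For every $q\ge1$ we obtain
$$\lambda(K+n)\le\Lambda(q)\iff X_K\le1-x_n,\tag{5}$$
and, provided $X_K\le b$,
$$\lambda([K,\ell,K'])\le\Lambda(q)\iff f^\ell(X_K)+X_{K'}\le1.\tag{6}$$

**Lemma 1.** *Let $q\ge\psi$. In any loading, every load on a string is at least $a$, and is greater than $a$ if $q>\psi$. If $q=\psi$ and a string puts load exactly $a$ on one end node, then its other end node has type $E_1(1,1)$.*

*Proof.* Every load at a V-node is at least $\alpha$, by (E) and (L). Every V-node has at least two links, so (V) and (L) give the same bound at E-nodes.

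It follows that the load at the far end of a link leaving a branch V-node is at least $2\alpha=2ab>a$. For a branch E-node it is at least $\alpha/(1-\alpha)^2$, with equality only if the node has degree three and its other two loads equal $\alpha$. The difference $\alpha/(1-\alpha)^2-a$ has the sign of
$$b-(1-\alpha)^2=\frac{q^3-q-1}{(1+q)^4}.$$
Since $f$ is strictly increasing and fixes $a$, the bounds $\ge a$ and $>a$ persist along the string. Traversing it in both directions proves the first assertion.

In the equality case, the two loads $\alpha$ must come from legs of length one, because $\alpha<x_2<a$. ∎

In a tight loading, string loads therefore lie in $[a,b]$ if $q=\psi$, and in $(a,b)$ if $q>\psi$.

Decimals below are rounded. Every comparison based on decimals has margin greater than $10^{-3}$.

## 3. Proof of Theorem C

Necessity follows from Lemma 1 and the lower bound $x_m$ for legs.

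For the converse, give each leg its least load. Choose $x\in(a,b)$ so close to $a$ that (V) and (E) hold at all the given types when every string load equals $x$. By (4), these loads extend over all strings with $q^\ell u(x)^2\ge1$.

**The case $q=\varphi$.** Here $a=\varphi^{-2}$, $b=\varphi^{-1}\approx.6180$ and $\alpha=\varphi^{-3}$, and
$$x_1+2a=1,\qquad 2x_2+a=1,\qquad b^3=\alpha.\tag{7}$$
The values $1-x_1,\dots,1-x_6$ are $.7639,\ .6910,\ .6584,\ .6414,\ .6320,\ .6265$. They give the following outputs.

| $K$ | $X_K$ | largest $n$ satisfying (5) |
|---|---|---|
| $V_1(2,3)$ | .6507 | 3 |
| $V_1(3,3)$ | .6833 | 2 |
| $V_1(1,1,1)$ | .7082 | 1 |
| $E_1(1,1,3)$ | .6144 | unbounded |
| $E_1(1,1,4)$ | .6306 | 5 |
| $E_1(1,1,5)$ | .6401 | 4 |
| $E_1(1,2,2)$ | .6472 | 3 |
| $E_1(1,2,3)$ | .6793 | 2 |
| $E_1(2,2,2)$ | .7155 | 1 |
| $E_1(1,1,1,1)$ | .6931 | 1 |

*Table 2.*

By (7), no V-type with $k\ge2$ and no E-type with $k\ge3$ is admissible. An E-type with $k=2$ is admissible exactly when $\prod c_{m_i}<\varphi$. Since $c_m<\varphi<c_1^2$, this leaves precisely the knots. A cap is admissible exactly when $X_K<b$. By (7), Table 2 and monotonicity, these are the caps in Table 1.

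**The case $q=2$.** Here $a=1/3$ and $2/9\le x_m<1/3$, which gives the two V-types.

For E-types, $\prod c_{m_i}$ must be less than $3$, $2$, $4/3$ for $k=1,2,3$ respectively, and $k\ge4$ is impossible. The sequence $c_m$ begins $9/7,\ 7/5,\ 45/31,\ 31/21$ and increases to $3/2$. The listed types satisfy these bounds. The following leg sequences violate them, and exclude all other types by monotonicity:

- for $k=3$: $(2)$ and $(1,1)$;
- for $k=2$: $(2,3)$ and $(1,1,1)$;
- for $k=1$: $(2,3,4)$, $(3,3,3)$, $(1,1,1,3)$, $(1,1,2,2)$ and $(1,1,1,1,1)$. ∎

## 4. The exact criterion

We prove the test for every $q>\psi$. An admissible cap has $a<X_K<b$, where the lower bound comes from the proof of Lemma 1. Give it $p=u(X_K)$ and $\kappa=0$. An admissible knot $E_2(m)$ has $1<c_m<q$. Give it
$$p=\frac{c_m-1}{q-c_m},\qquad \kappa=\frac{(qc_m-1)(q-c_m)}{q(c_m-1)^2}.\tag{8}$$
Define (1) and the test with these values.

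**Proposition 2.** *Let $q>\psi$, and let $H$ be a quipu with $q$-admissible nodes. The following are equivalent.*

1. *$\lambda(H)\le\Lambda(q)$.*
2. *There are numbers $y_i,z_i$, all positive except that $y_1=z_s=0$ in the open case, such that*
$$y_i+z_i+\kappa_iy_iz_i\le1\ \text{ at each node},\qquad z_iy_{i+1}\ge w_i\ \text{ on each string}.\tag{9}$$
3. *$H$ passes the test.*

*Proof.* **(1)⇔(2).** By Lemma 1 we may restrict to loadings with string loads in $(a,b)$, and we may give all legs their least loads. Let $x,x'$ be the loads at $N_i$ from the preceding and following strings. Put $t=u(x)$, $t'=u(x')$, $y_i=p_it$ and $z_i=p_it'$. At a cap, set the missing variable to $0$.

Condition (4) becomes $z_iy_{i+1}\ge w_i$. At a cap, the condition that the string load is at most $1-X_K$ becomes $y_i+z_i\le1$, by (2).

At a knot with $c=c_m$, condition (E) is $(1-x)(1-x')\ge c\alpha$. By (2) this is $(q+t)(q+t')\ge cq(1+t)(1+t')$, or
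$$q(c-1)(t+t')+(qc-1)tt'\le q(q-c).$$
Dividing by $q(q-c)$ gives the node inequality in (9). Since $u$ maps $(a,b)$ bijectively onto $(0,\infty)$, all steps are reversible.

**(2)⇔(3).** A positive $z_i$ satisfying its two inequalities exists exactly when
$$y_i<1\quad\text{and}\quad y_{i+1}\ge g_i(y_i).\tag{10}$$
Each $g_i$ is an increasing homeomorphism from $[0,1)$ onto $[w_i,\infty)$. In the open case, (10) forces $y_i\ge Y_i$, and the last cap requires $y_s\le1$. So the test is necessary, and the choice $y_i=Y_i$ shows that it is sufficient.

In the closed case, monotonicity again shows that $Y_2,\dots,Y_s<1$ is necessary. Assume it, and put $G=g_s\circ\cdots\circ g_1$, where each $g_i$ has domain $[0,1)$. By induction on the number of factors, $G$ has domain $[0,y^*)$ for some $0<y^*\le1$, and $G(y)\to\infty$ as $y\uparrow y^*$. By monotonicity, the cyclic system (10) is solvable exactly when $G(y)\le y$ for some $y\in(0,y^*)$.

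Since $M_i(y,1)^T=(1-y)(g_i(y),1)^T$, on $[0,y^*)$ we have
$$D-Cy>0,\qquad G(y)=\frac{Ay+B}{D-Cy}.$$
Hence $B,C,D>0$ and $y^*=D/C$. The inequality $G(y)\le y$ becomes
$$Q(y):=Cy^2+(A-D)y+B\le0.$$
Now $Q(0)=B>0$ and $Q(D/C)=\det(M_s\cdots M_1)/C>0$. So a solution exists exactly when the minimum point $(D-A)/(2C)$ lies in $(0,D/C)$ and the discriminant is nonnegative. These conditions are $|A|<D$ and $(D-A)^2\ge4BC$. ∎

### Proof of Theorem A

Paths and cycles have $\lambda\le4$: take all loads equal to $1/2$.

Now let $q=\varphi$. The spider list follows from (5), (7), Table 2 and monotonicity, together with $5\alpha>1$ and $(1-\alpha)^6<\alpha$.

Suppose $H$ is none of these and $\lambda(H)\le2+\sqrt5$. By Theorem C its branch nodes are in Table 1. The branch nodes and strings form a connected multigraph with all degrees $1$ or $2$, so $H$ is a quipu. By Proposition 2, it remains only to verify the stated values of $p$ and $\kappa$.

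Put $T=\varphi^m$ and $S=\varphi^n$. By (3), $c_m=(\varphi T-1)/(T-\varphi^{-2})$. Therefore
$$(c_m-1,\ \varphi-c_m,\ \varphi c_m-1)=\frac{\big((T-1)/\varphi,\ \varphi^{-2},\ \varphi(T-2\varphi^{-2})\big)}{T-\varphi^{-2}},$$
and (8) gives the values for knots.

For $V_1(1,n)$ we have $b-X=a-x_n=(b-a)/(\varphi^{n+1}-1)$, so $u(X)=\varphi^{n+1}-2$.

For $E_1(m,n)$, substitute
$$\frac Xa=\frac{\varphi ST-S-T+\varphi^{-1}}{ST-\varphi^{-2}(S+T)+\varphi^{-4}}\qquad\text{into}\qquad u(X)=\frac{X/a-1}{\varphi-X/a}.$$

For $E_1(1,1,n)$ with $n=1,2,3$, the outputs are $\varphi^3/8$, $\varphi^2/(2\sqrt5)$ and $\sqrt5\varphi^5/(20\varphi+8)$. Their $u$-values are $5/3$, $2\varphi+3$ and $28\varphi+19$. ∎

### Proof of Corollary B

Parts 1 and 2 parallel the conditions of Lan and Lu [6] for graphs with $\lambda<9/2$.

**Part 1.** In (9), give each nonzero variable at $N_i$ the value $p_i/(2\varphi^{h_i+1})$. By Table 1 this is less than $1/2$, so the cap inequalities hold. At a knot it equals $(T-1)/(2T)$, where $T=\varphi^m$, and
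$$y+z+\kappa yz=1-\frac1T+\frac{T-2\varphi^{-2}}{4T^2}<1.$$
The string inequalities hold because $\varphi^3>4$.

**Part 2.** Between knots, (9) gives $w_i<1$. A knot has $p\ge\varphi^{h-1}$. Hence $\ell_i>h_i+h_{i+1}-2$.

To see that $-1$ is attained, join two knots $E_2(1)$ by a string of length $1$, which has $w=\varphi^{-1}$. Attach caps by sufficiently long strings. The result passes the test.

To see that $5$ cannot be replaced by $4$, take the closed quipu with one knot $E_2(4)$ and $\ell_1=12$. It has $w_1=\varphi^{-2}(1-\varphi^{-4})^2>1/4$, whereas (9) would give $w_1\le y_1z_1\le1/4$.

**Part 3.** The caps have $p=\varphi^{-1}$, and the knots have $p=1$ and $\kappa=\sqrt5$. Put
$$g(y)=\frac{1+\sqrt5y}{1-y},\qquad T_\ell=\varphi^{-\ell}g,\qquad J=[1/10,\,1/3].$$
A first letter $4$ gives $Y_2=\varphi^{-5}<1/10$. Each further letter $\ell$ between knots applies $T_\ell$. Call a word $W$ over $\{4,5,6\}$ beginning with $4$ *safe* if all the resulting values are below $1$, and let $y(W)$ be the last value.

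Since $g(J)\supset[\varphi,\varphi^2]$, the intervals $T_4J,T_5J,T_6J$ cover $J$. Moreover, on $(0,1/3]$,
$$\frac{d\log g}{d\log y}=\frac{\sqrt5y}{1+\sqrt5y}+\frac y{1-y}<0.93.$$
Given $t\in J$ and $n$, choose backwards an orbit $t_0,\dots,t_n=t$ in $J$ under the maps $T_4,T_5,T_6$. Apply the same maps to $\varphi^{-5}$. This second orbit stays below the first, and their logarithmic distance shrinks by a factor of at most $0.93$ at each step.

Thus the values $y(W)$ of safe words approximate every point of $J$. The values $g(y(W))$ therefore include a dense subset of $[\varphi,\varphi^2]$.

Let $W,W'$ be safe, and let $\overline{W'}$ be the reversal of $W'$. Eliminating variables in (9) from both ends shows that the quipu with word $W\,3\,\overline{W'}$ has $\lambda\le2+\sqrt5$ exactly when
$$g(y(W))\,g(y(W'))\le\varphi^3.$$
The map $t\mapsto\varphi^3/t$ preserves $[\varphi,\varphi^2]$. So any two safe words with different $g$-values in this interval are distinguished by some suffix. An automaton would need infinitely many states. ∎

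## 5. Proof of Theorem D

Let $q=\psi$. Then $a=\psi^{-3}$, $b=\psi^{-2}$ and $\alpha=\psi^{-5}$. Using $\psi^5=\psi^4+1$, we get
$$1-x_1=\psi^{-1},\qquad x_1+x_2=b,\qquad (1-x_2)(1-x_3)=1-x_2-\alpha=a.\tag{11}$$
So $V_1(1,2)$, $E_1(2,3)$ and $E_1(1,1,1)$ have output exactly $b$, while $E_1(1,n)$ has output $\psi x_{n+1}<b$.

By strict monotonicity, no other cap has output $b$, and the caps with output less than $b$ are $V_1(1,1)$, $E_1(1,n)$ and $E_1(2,2)$. The cap $E_1(1,1)$ has output $a$, and all other caps have larger output. Let $\mathcal K$ be the set of caps with output at most $b$.

**Spiders.** By (5), $K+n$ qualifies for all $n$ when $K\in\mathcal K$. The values $1-x_1,\dots,1-x_7$ are $.7549,\ .6753,\ .6370,\ .6152,\ .6016,\ .5925,\ .5863$. The remaining cases follow by monotonicity from the table below, in which $n^*$ is the largest $n$ satisfying (5). The exact entries come from (11).

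| $K$ | $X_K$ | $n^*$ | $K$ | $X_K$ | $n^*$ |
|---|---|---|---|---|---|
| $V_1(1,3)$ | .6081 | 4 | $E_1(3,3)$ | .6041 | 4 |
| $V_1(1,4)$ | .6299 | 3 | $E_1(3,4)$ | .6255 | 3 |
| $V_1(2,2)$ | .6494 | 2 | $E_1(1,1,2)$ | $1-x_3$ | 3 |
| $V_1(1,1,1)$ | .7354 | 1 | $E_1(1,1,3)$ | $1-x_2$ | 2 |
| $E_1(2,4)$ | .5900 | 6 | $E_1(1,2,2)$ | .7121 | 1 |
| $E_1(2,5)$ | .6034 | 4 | $E_1(1,1,1,1)$ | $1-x_1$ | 1 |

Spiders with more legs are excluded by Theorem A.

**Some node has $k\ge2$.** It is not a V-node, by Lemma 1 and $2a+\alpha>1$. At an E-node, the product in (E) is at most $b^2(1-\alpha)=\alpha$. So equality holds: the node is $E_2(1)$ and both string loads equal $a$. By Lemma 1 both strings end at caps $E_1(1,1)$, which is case 5.

Conversely, string loads $a$ at the knot and $b$ at the caps extend to a loading of any such quipu.

**Two caps.** In the remaining case $H=[K,\ell,K']$. Lemma 1 forces $K,K'\in\mathcal K$, so (6) applies. If one output is $b$, then (6) holds exactly when the other is $a$. This is case 4.

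If both outputs lie in $[a,b)$, then by (2), condition (6) is equivalent to $u(X_K)u(X_{K'})\le\psi^\ell$. (Both conditions hold when one output is $a$.) It remains to compute the weights. For every $q>1$ we have $u(2\alpha)=1/q$ and $c_2=(q^2+q+1)/(q^2+1)$. At $q=\psi$, (3) gives
$$u(qx_{n+1})=q^{n+1}-\frac{q+1}q=\psi^{n+1}-\psi^2,\qquad u(\alpha c_2^2)=\frac{q^4+q^3-1}{q^2(q^4-q-1)}=\psi+2.$$
This is case 3. ∎

## 6. Proof of Theorem E

### 6.1. Every number at least $\psi^5$ is a limit point

By Shearer's theorem [11], every number at least $2+\sqrt5$ is a limit point of $\lambda$ for connected graphs. Adding $r-2$ new vertices to each edge preserves $\lambda$. The set of limit points is closed, so it suffices to treat $\Lambda(q)$ for $\psi<q\le\varphi$. We adapt Shearer's greedy construction, choosing string lengths where he chooses numbers of leaves.

We have
$$c_1-1=\frac q{1+q+q^2},\qquad q-c_1=\frac{q^3-q-1}{1+q+q^2}.\tag{12}$$
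So the knot $E_2(1)$ is admissible, with weight $p=q/(q^3-q-1)$. Here $p\ge1$, because $q^3-2q-1=(q+1)(q^2-q-1)\le0$. The cap $V_1(1,1)$ is admissible with weight $1/q$.

Take $N_1=V_1(1,1)$ and $N_i=E_2(1)$ for $i\ge2$. Choose $\ell_1,\ell_2,\dots$ successively so that
$$1/q\le Y_i<1\qquad(i\ge2).$$
This is possible: $\ell_i=0$ gives $Y_{i+1}\ge1/q$, and increasing $\ell_i$ by one divides $Y_{i+1}$ by $q$.

Let $H_s$ be the open quipu obtained by stopping at $N_s$ and turning it into a cap $E_1(1,1)$. Then $H_s\subsetneq H_{s+1}$. Also, $H_s$ is contained in the quipu that continues from the knot $N_s$ along a very long string to a cap $V_1(1,1)$, and that quipu passes the test. Hence $\lambda(H_s)$ is strictly increasing and at most $\Lambda(q)$.

Suppose its limit is smaller than $\Lambda(q)$. Then for some $\alpha'>\alpha$, every $H_s$ has a tight $\alpha'$-loading. This is also a tight $\alpha$-loading, so it yields a solution of (9).

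In this loading the string load at $N_1$ is at most $1-2\alpha'<1-2\alpha$. So $z_1\le1-\varepsilon$, with $\varepsilon>0$ independent of $s$. Since $y_2\ge Y_2/z_1$, we get $y_2-Y_2\ge\delta$, with $\delta>0$ independent of $s$.

For $2\le i\le s-2$ and $Y_i\le y<1$,
$$g_i'(y)\ge\frac{g_i(y)}{1-y}\ge\frac{Y_{i+1}}{1-Y_i}\ge\frac1{q-1}>1.$$
By (10), $y_{s-1}-Y_{s-1}\ge\delta(q-1)^{-(s-3)}$. For large $s$ this contradicts $y_{s-1}<1$. Therefore $\lambda(H_s)\to\Lambda(q)$.

### 6.2. Limits determined by caps

As functions of $q\ge1$, the output $X_K$ is continuous and strictly decreasing, while $b$ is strictly increasing. For $K\in\mathcal K$, let $q(K)\in[1,\psi]$ be the least $q$ with $X_K\le b$.

At $q=1$ we have $b=1/2$ and $x_m=m/(2m+2)$. Thus $q(K)=1$ exactly for $V_1(1,1)$, $E_1(1,1)$ and $E_1(1,2)$. The other values are as follows.

- For $E_1(1,n)$ with $n\ge3$ and $q>1$, the equation $X_K=b$ is $c_1x_{n+1}=b$. By (3) this is $c_1-q=(c_1-1)q^{-n-1}$, and by (12) it is $q^n(1+q-q^3)=1$. So $q_n$ exists and is unique, and $q(K)=q_n<\psi$.
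- For $E_1(2,2)$, the equation is $c_2^2=1+q$, which reduces to $q^4=q+1$. So $q(K)=\chi$.
- For the remaining three caps, $q(K)=\psi$.

**Lemma 3.** *For $K,K'\in\mathcal K$, as $\ell\to\infty$,*
$$\lambda(K+\ell)\to\Lambda(q(K)),\qquad \lambda([K,\ell,K'])\to\Lambda\big(\max\{q(K),q(K')\}\big).$$

*Proof.* If $q$ exceeds the claimed parameter, the outputs involved are less than $b$. Both $x_\ell$ and $f^\ell(X_K)$ tend to $a$. So (5), respectively (6), holds for large $\ell$. This gives the upper bounds.

If $1\le q<q(K)$, then $X_K>b$, and (5) fails for large $\ell$. If $q(K)=1$, we use instead that $\lambda$ of a long loose path tends to $4$. This gives the first lower bound. The second follows because $[K,\ell,K']$ contains both $K+\ell$ and $K'+\ell$. ∎

Since $\lambda(K+\ell)$ strictly increases with $\ell$, every element of $\mathcal L$ is now known to be a limit point.

### 6.3. There are no other limit points

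Suppose the values $\lambda(H_j)$ are distinct and tend to $t<\psi^5$. We may assume that all $H_j$ are listed in Theorem D.

Consider any $H$ with $\lambda(H)\le\psi^5$ that has a branch E-node with two links, each starting a string or a leg of length at least $n$. A $(1/\lambda(H))$-loading is also a $\psi^{-5}$-loading, so the lower bounds on loads for $q=\psi$ apply to it. Condition (E) then gives, with $x_n$ evaluated at $q=\psi$,
$$1/\lambda(H)\le(1-x_1)(1-x_n)^2.$$
The right side tends to $\psi^{-5}$ as $n\to\infty$. So for some fixed $n$, no $H_j$ with $j$ large has such a node.

This excludes case 5 of Theorem D. It also bounds the second longest leg of the spiders $E(1,\cdot,\cdot)$ and the legs of the caps $E_1(1,\cdot)$. After passing to a subsequence, we therefore have
$$H_j=K+\ell_j\quad\text{or}\quad H_j=[K,\ell_j,K'],$$
with $K,K'\in\mathcal K$ fixed and $\ell_j\to\infty$. By Lemma 3, $t\in\mathcal L$.

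If $t=4$, the caps involved have $q(K)=1$. Then (5) and (6) at $q=1$ give $\lambda(H_j)\le4$ along the subsequence. Hence $4$ is not a limit from above.

### 6.4. Forbidden subhypergraphs

Every $t\ge\psi^5$ is a limit from above, by §6.1. If $q(K)>1$, then at $q=q(K)$ condition (6) fails for $[K,\ell,K]$, since $f^\ell(b)+b=2b>1$. By Lemma 3, $\Lambda(q(K))$ is therefore a limit from above. So the limits from above form exactly the set $\mathcal L\setminus\{4\}$.

Suppose that a finite family defines the class $\{H:\lambda(H)\le t\}$. Each member has $\lambda>t$. As observed for graphs in [5], no value of $\lambda$ can then lie strictly between $t$ and the least value in the family. So $t$ is not a limit from above.

Conversely, suppose no value lies in $(t,t+\varepsilon)$. For $t<1$ it suffices to forbid a single edge, so assume $t\ge1$. Let $H$ be minimal with $\lambda(H)>t$, and suppose it has $N$ edges.

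Take a maximizing vector in the definition of $\rho(H)$, and delete an edge whose term is smallest. Every remaining component has $\lambda\le t$, so
$$(1-1/N)^r\,\lambda(H)\le t.$$
Since $\lambda(H)\ge t+\varepsilon$, this bounds $N$. There are thus finitely many minimal $H$, and they form the required family. ∎
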